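\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\ah}{\mathfrak a}
\newcommand{\ce}{\mathfrak c}
\newcommand{\ap}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\lb}{\lambda}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Cas}{\mathcal C}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spin}{Spin}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Casimir eigenvalues of Levi subalgebras via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Casimir element, graded Lie algebra, trace, abelian subspace}
\subjclass[2020]{17B20, 17B22, 17B70}

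\begin{abstract}
A maximal Levi subalgebra of a simple Lie algebra $\g$ is the degree zero part of a grading $\g=\bigoplus_{i\in\BZ}\g(i)$. Panyushev computed the eigenvalue of its Casimir element on each $\g(k)$, $k\ne0$. We obtain his formula as a telescoping sum, from the invariance of the Killing form and the identity $\tr(AB)=\tr(BA)$. The same sum shows that a certain weighted graph on the roots of $\g(k)$ is regular. This graph gives short proofs of his theorems on exterior powers and abelian subspaces of $\g(1)$, which apply to every $\g(k)$.
\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Let $\g$ be a simple Lie algebra with Killing form $\Phi$, Cartan subalgebra $\te$, root system $\Delta$, simple roots $\Pi$, and highest root $\theta$. Fix $\ap\in\Pi$, and let $\Delta(i)$ consist of the roots in which $\ap$ has coefficient $i$. This partition defines the \emph{$(\BZ,\ap)$-grading} $\g=\bigoplus_{i\in\BZ}\g(i)$, where $\g(0)\supset\te$ is a maximal Levi subalgebra. The Casimir element of $\g(0)$ is
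\[
\Cas=\textstyle\sum_s z_s^2\in\mathcal U(\g(0)),
\]
where $\{z_s\}$ is a $\Phi$-orthonormal basis of $\g(0)$.

Write the sum of the roots in $\Delta(i)$ as $q(i)\vp_\ap$, where $\vp_\ap$ is the fundamental weight attached to $\ap$. Let $h^*$ be the dual Coxeter number and $r_\ap=\|\theta\|^2/\|\ap\|^2$. Our main purpose is to give an elementary proof of the following formula of Panyushev \cite[Theorem~0.1]{P19}.

\begin{thm}\label{thm:A}
If $k\ne0$, then $\Cas$ acts on $\g(k)$ by the scalar
\[
\gamma(k)=\frac{k}{2h^*r_\ap}\sum_{i\ge1}q(ki).
\]
\end{thm}

\noindent
The only earlier proof known to us is in \cite[Section~3]{P19}. It uses Kostant's theorem that the $\g(0)$-modules $\g(k)$ are simple, and finds $\gamma(1)$ from the highest weight. For general $k$, it passes to a simple ideal of $\bigoplus_i\g(ki)$, relates a fundamental weight of this ideal to $\vp_\ap$, and compares the two Killing forms through the Dynkin index.

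We need none of these steps. For $x\in\g(k)$ and $y\in\g(-k)$, the number $\Phi(\Cas x,y)$ is the trace of $\ad y\ad x$ on $\g(0)$. Moving this trace to $\g(k)$, then to $\g(2k)$, and so on, produces the summands of the formula one by one. Summing traces along a root string is a classical device, which Kostant applies to Levi subalgebras in \cite[Theorem~2.2]{K10}. Traces over separate graded pieces also occur as ``partial Killing forms'' in the theory of $W$-algebras \cite{KW}. Our contribution is to notice that this device alone proves Theorem~\ref{thm:A}.

The method also shortens the proofs of the next two results. For $k=1$, they are \cite[Theorems~0.2 and~4.5]{P19} and \cite[Theorems~4.7 and~5.4]{P19}, respectively.

\begin{thm}\label{thm:B}
Let $k\ge1$ and $1\le p\le\dim\g(k)$. The largest eigenvalue of $\Cas$ on $\bigwedge^p\g(k)$ is at most $p\gamma(k)$. Equality holds exactly when $\g(k)$ has an abelian subspace $\ah$ of dimension $p$, and then the lines $\bigwedge^p\ah$, for all such $\ah$, span the corresponding eigenspace.
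\end{thm}

\begin{thm}\label{thm:C}
Suppose that $k\ge1$ and $\g(k)$ is not abelian. Then every abelian subspace $\ah\subset\g(k)$ satisfies $\dim\ah\le\frac12\dim\g(k)$. In the case of equality, $\ah$ has an abelian complement spanned by root vectors.
\end{thm}

\noindent
The prototype of Theorem~\ref{thm:B} is Kostant's theorem on $\bigwedge^p\g$ \cite{K65}. Its graded versions in \cite{P01,P19} rely on a compact real form, and the treatment of $\BZ_2$-gradings in \cite{MP} uses Lie algebra homology. We keep Kostant's observation that the top eigenvalue occurs on a wedge product of root vectors; after that, one diagonal entry of $\Cas$ suffices. In \cite{P19}, Theorem~\ref{thm:C} is deduced from Theorem~\ref{thm:B} by further eigenvalue computations and Borel's fixed point theorem. Here it is independent of Theorem~\ref{thm:B}, and comes from counting edges in the graph of non-commuting root vectors. Elashvili, Jibladze and Kac \cite{EJK} used such graphs to find abelian subspaces by computer. Our trace identity shows that, with natural weights on the edges, the graph is regular.

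Section~\ref{s:prelim} fixes the normalisations, and Section~\ref{s:main} proves Theorem~\ref{thm:A}. Theorems~\ref{thm:B} and~\ref{thm:C} are treated in Sections~\ref{s:wedge} and~\ref{s:half}. The remaining theorem in the introduction of \cite{P19} concerns involutions. It follows from a known calculation, which we recall in Section~\ref{s:spin}.

We work over an algebraically closed field of characteristic zero.

\section{Root vectors and $(\BZ,\ap)$-gradings}\label{s:prelim}

\noindent
Let $(\ ,\ )$ be the form on $\te^*$ induced by $\Phi$. Choose root vectors $e_\mu$ with $\Phi(e_\mu,e_{-\mu})=1$. By invariance of $\Phi$, the element $H_\mu=[e_\mu,e_{-\mu}]$ satisfies $\lb(H_\mu)=(\lb,\mu)$ for all $\lb\in\te^*$. The simple reflections other than $s_\ap$ preserve $\Delta(i)$, so the sum of $\Delta(i)$ is indeed a multiple of $\vp_\ap$.

The number $h^*=1+(\rho,\theta^\vee)$, where $\rho$ is the half-sum of the positive roots, enters only through the standard equality $(\theta,\theta)=1/h^*$. To check it, recall that $(\nu,\theta^\vee)\in\{0,1\}$ for positive roots $\nu\ne\theta$. The definition of $\Phi$ then gives
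\[
(\theta^\vee,\theta^\vee)=2\sum_{\nu>0}(\nu,\theta^\vee)^2=2\bigl((2\rho,\theta^\vee)+2\bigr)=4h^*.
\]
Consequently,
\begin{equation}\label{eq:kappa}
(\vp_\ap,\mu)=k\kappa\quad\text{for }\mu\in\Delta(k),\qquad\text{where }\ \kappa:=\frac{(\ap,\ap)}2=\frac1{2h^*r_\ap}.
\end{equation}

\section{The eigenvalue of $\Cas$ in $\g(k)$}\label{s:main}

\noindent
Fix $k\ne0$ and $\mu\in\Delta(k)$. Put $A=\ad e_\mu$ and $B=\ad e_{-\mu}$, and let $t_j$ be the trace of $BA$ on $\g(j)$.

\begin{lm}\label{lm:trace}
For every $j$, one has $t_j=k\kappa\sum_{i\ge1}q(j+ki)$.
\end{lm}
\begin{proof}
The operator $A$ maps $\g(j)$ to $\g(j+k)$, and $B$ maps $\g(j+k)$ to $\g(j)$. Hence $t_j$ is also the trace of $AB$ on $\g(j+k)$. Since $AB-BA=\ad H_\mu$, Eq.~\eqref{eq:kappa} gives
\[
t_j-t_{j+k}=\tr_{\g(j+k)}(\ad H_\mu)=\sum_{\nu\in\Delta(j+k)}(\nu,\mu)=k\kappa\,q(j+k).
\]
Add these equalities for $j,\,j+k,\,j+2k,\dots$, noting that $\g(j+ki)=0$ for large $i$.
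\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $\Cas$ commutes with $\te$, it multiplies $e_\mu$ by a scalar. By invariance of $\Phi$, this scalar is
\[
\Phi(\Cas e_\mu,e_{-\mu})=\sum_s\Phi\bigl([z_s,[z_s,e_\mu]],e_{-\mu}\bigr)
=\sum_s\Phi\bigl(z_s,[e_{-\mu},[e_\mu,z_s]]\bigr)=t_0 .
\]
By Lemma~\ref{lm:trace}, $t_0=k\kappa\sum_{i\ge1}q(ki)$ for every $\mu\in\Delta(k)$.
\end{proof}

\begin{rmk}
The argument applies to an arbitrary Levi subalgebra containing $\te$, if $\g$ is graded by the weights of its centre $\ce$. For a root $\mu$ with $\mu|_\ce\ne0$, it shows that the Casimir eigenvalue on $e_\mu$ is $\sum_\nu(\nu,\mu)$. Here $\nu$ runs over the roots such that $\nu|_\ce$ is a positive integral multiple of $\mu|_\ce$. Thus the reduction to maximal Levi subalgebras in \cite[1.3]{P19} can be omitted too.
\end{rmk}

\section{Eigenvalues in $\bigwedge^p\g(k)$ and commuting root vectors}\label{s:wedge}

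\noindent
In this section and the next, $k\ge1$. For $\mu,\nu\in\Delta(k)$, define $w(\mu,\nu)$ by
\[
[e_{-\mu},[e_\mu,e_\nu]]=w(\mu,\nu)\,e_\nu .
\]
We regard these numbers as edge weights on the vertex set $\Delta(k)$. For subsets $S,T\subset\Delta(k)$, put $w(S,T)=\sum_{\mu\in S,\,\nu\in T}w(\mu,\nu)$.

\begin{lm}\label{lm:graph}\leavevmode
\begin{itemize}
\item[\sf(i)] $w(\mu,\nu)=-\Phi([e_\mu,e_\nu],[e_{-\mu},e_{-\nu}])=w(\nu,\mu)$.
\item[\sf(ii)] $w(\mu,\nu)$ is a non-negative rational number, which is zero exactly when $[e_\mu,e_\nu]=0$.
\item[\sf(iii)] For every $\mu$, the sum $\sum_{\nu\in\Delta(k)}w(\mu,\nu)$ equals $c:=k\kappa\sum_{i\ge2}q(ki)$.
\end{itemize}
\end{lm}
\begin{proof}
{\sf(i)} Pair the defining equality with $e_{-\nu}$ and use invariance.

{\sf(ii)} This is clear if $\mu=\nu$. Otherwise, let $\nu-a\mu,\dots,\nu+b\mu$ be the $\mu$-string through $\nu$. Its root vectors span a simple $\mathfrak{sl}_2$-module, so that $w(\mu,\nu)=b(a+1)(\mu,\mu)/2$. Finally, $b=0$ if and only if $[e_\mu,e_\nu]=0$.

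{\sf(iii)} This sum is the trace $t_k$ of Lemma~\ref{lm:trace}.
\end{proof}

The next lemma is a coordinate form of \cite[Proposition~4.1]{P19}.

\begin{lm}\label{lm:jacobi}
Let $x,y\in\g(k)$, and let $\mu,\nu\in\Delta(k)$ be distinct. The coefficient of $e_\mu\wedge e_\nu$ in $\sum_s[z_s,x]\wedge[z_s,y]$ is $\Phi([x,y],[e_{-\mu},e_{-\nu}])$.
\end{lm}
\begin{proof}
Write $u=e_{-\mu}$ and $v=e_{-\nu}$. The coefficient of $e_\mu$ in $[z_s,x]$ is $\Phi(z_s,[x,u])$, and $[x,u]\in\g(0)$. Summing over $s$, we find that the required coefficient is
\begin{align*}
\Phi([x,u],[y,v])-\Phi([x,v],[y,u])&=\Phi\bigl([[x,u],y]+[x,[y,u]],\,v\bigr)\\
&=\Phi([[x,y],u],v)=\Phi([x,y],[u,v]).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $X=x_1\wedge\dots\wedge x_p$, the Leibniz rule gives
\begin{equation}\label{eq:leibniz}
\Cas X=p\gamma(k)X+2\sum_{i<j}\sum_s x_1\wedge\dots\wedge[z_s,x_i]\wedge\dots\wedge[z_s,x_j]\wedge\dots\wedge x_p .
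\end{equation}
If the $x_i$ commute, each inner sum vanishes by Lemma~\ref{lm:jacobi}. Thus $\Cas$ acts on $\bigwedge^p\ah$ by $p\gamma(k)$ whenever $\ah$ is abelian of dimension $p$.

Let $\rho_0$ be the half-sum of the positive roots of $\g(0)$, and set $F(\lb)=(\lb,\lb+2\rho_0)$. We use two textbook facts about a simple finite-dimensional $\g(0)$-module with highest weight $\lb$: the element $\Cas$ acts on it by $F(\lb)$, and $F(\eta)<F(\lb)$ for all its other weights $\eta$ (see \cite[22.3 and 13.4]{H}).

Decompose $\bigwedge^p\g(k)$ into simple modules. By these facts, the largest eigenvalue $\delta$ is the maximum of $F$ over all weights, and a weight $\lb$ with $F(\lb)=\delta$ is the highest weight of every summand in which it occurs. Hence the weight spaces with $F(\lb)=\delta$ lie in the $\delta$-eigenspace and generate it as a $\g(0)$-module.

These weight spaces are spanned by monomials $e_S=\bigwedge_{\mu\in S}e_\mu$, where $S\subset\Delta(k)$. Take any such monomial as $X$ in \eqref{eq:leibniz} and compare the coefficients of $e_S$. By Lemmas~\ref{lm:jacobi} and~\ref{lm:graph},
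\[
\delta=p\gamma(k)-w(S,S)\le p\gamma(k).
\]
If $\delta=p\gamma(k)$, then $w(S,S)=0$, so the $e_\mu$ with $\mu\in S$ span an abelian subspace of dimension $p$. In that case the span of all the lines $\bigwedge^p\ah$ contains our generators of the eigenspace. This span is stable under the connected group of automorphisms of $\g$ with Lie algebra $\ad\g(0)$. It is therefore a $\g(0)$-submodule, and so it is the whole eigenspace.
\end{proof}

\begin{ex}
Let $\ap$ be the short and $\beta$ the long simple root of $\mathsf G_2$. Then $\kappa=1/24$ and $(q(1),q(2),q(3))=(1,1,3)$, so $\gamma(1)=5/24$ and $\gamma(2)=2/24$. The graph on $\Delta(1)=\{\ap,\ap+\beta\}$ is a single edge of weight $c=4/24$. The eigenvalue on $\bigwedge^2\g(1)$ is thus $2\gamma(1)-2c=2/24$, in agreement with the isomorphism $\bigwedge^2\g(1)\simeq\g(2)$.
\end{ex}

\section{Abelian subspaces of half-dimension}\label{s:half}

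\noindent
We pass from subspaces to sets of roots by Malcev's method of leading terms \cite{M}. The rest is the familiar count of the edges leaving an independent set in a regular graph.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Order the root lattice lexicographically. The \emph{leading root} of a nonzero $x\in\g(k)$ is the largest $\mu$ such that $e_\mu$ occurs in $x$. Let $S$ be the set of leading roots of the nonzero elements of $\ah$, and put $T=\Delta(k)\setminus S$. By Gaussian elimination, $\#S=\dim\ah$, and the $e_\nu$ with $\nu\in T$ span a complement $\ah'$ to $\ah$.

If $x,y\in\ah$ have leading roots $\mu,\nu$, then the component of weight $\mu+\nu$ in $[x,y]=0$ is $[e_\mu,e_\nu]$ times a nonzero scalar. Hence $w(S,S)=0$. By Lemma~\ref{lm:graph}, we now have $c\cdot\#S=w(S,T)$ and $c\cdot\#T=w(S,T)+w(T,T)$. Subtracting, we get
\[
c\,\bigl(\dim\g(k)-2\dim\ah\bigr)=w(T,T)\ge0 .
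\]
As $\g(k)$ is not abelian, some $w(\mu,\nu)$ is positive, and so $c>0$. This proves the inequality. In the case of equality, $w(T,T)=0$, which means that $\ah'$ is abelian.
\end{proof}

\section{Involutions and the spin module}\label{s:spin}

\noindent
Let $\g=\g_0\oplus\g_1$ be a $\BZ_2$-grading, and let $\Cas_0$ be the Casimir element of $\g_0$ for the form $\Phi|_{\g_0}$. The $\g_0$-module $\spin(\g_1)$ is obtained from the spinor representation through the map $\g_0\to\mathfrak{so}(\g_1)$. The following is \cite[Theorem~0.3]{P19}, whose general proof there uses the ``strange formula'' of Freudenthal--de Vries. We claim no novelty for the proof below. It is the Clifford algebra calculation behind the square of the Dirac operator on a symmetric space, cf.\ \cite{Pa,K99} and \cite[Chapter~3]{F}.

\begin{thm}
The element $\Cas_0$ acts on $\spin(\g_1)$ by the scalar $(\dim\g_1)/16$.
\end{thm}
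\begin{proof}
Let $\{x_i\}$ be an orthonormal basis of $\g_1$, and consider the Clifford algebra with relations $x_ix_j+x_jx_i=2\delta_{ij}$. An element $z\in\g_0$ acts on spinors as $-\frac14\sum_{i,j}\Phi(z,[x_i,x_j])\,x_ix_j$. Therefore $\Cas_0$ acts as
\[
\frac1{16}\sum_{i,j,l,n}R_{ijln}\,x_ix_jx_lx_n,\qquad R_{ijln}=\Phi([x_i,x_j],[x_l,x_n]).
\]
Only terms with $i\ne j$ and $l\ne n$ occur. Those with four distinct indices cancel, because the Jacobi identity gives $R_{ijln}+R_{jlin}+R_{lijn}=0$. If $\{i,j\}$ and $\{l,n\}$ share exactly one index, then $x_ix_j$ and $x_lx_n$ anticommute, while $R_{ijln}=R_{lnij}$; so these terms cancel too. What remains is the scalar
\[
-\frac18\sum_{i,j}R_{ijij}=\frac18\sum_i\tr_{\g_1}\bigl((\ad x_i)^2\bigr).
\]
Since $\ad x_i$ maps $\g_0$ to $\g_1$ and $\g_1$ to $\g_0$, its square has the same trace on both. The two traces add up to $\Phi(x_i,x_i)=1$, so each is $1/2$.
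\end{proof}

\end{document}
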